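\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fa}{\mathfrak a}
\begin{document}

\centerline{\bf Completely integrable classical systems in a harmonic trap}
\medskip
\centerline{\bf connected with finite reflection groups}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\medskip\noindent
{\em For every finite reflection group, the Calogero system in a harmonic
trap is shown to have a complete set of explicit integrals in involution.
They are complex-valued rational functions without poles on the phase space,
and their flows are given by finite Fourier series. The irreducible root
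systems that admit real integrals of this kind are determined: besides the
classical series, only the dihedral systems do.}

\bigskip\bigskip\noindent
This paper concerns the classical system with $n$ degrees of freedom and the
Hamiltonian
\be\label{H}
H=\frac12\,(p,p)+\frac{\omega^2}{2}\,(q,q)
+\sum_{\alpha\in R_+}\frac{g_\alpha^2}{(\alpha,q)^2}.
\ee
Here $p$ and $q$ lie in a Euclidean space $V$ of dimension $n$, and $R$ is
the root system of a finite reflection group $W$, normalized by
$(\alpha,\alpha)=2$. The roots need not span $V$. The constants $g_\alpha>0$
are $W$-invariant and otherwise arbitrary. The phase space $M$ is given by
$(\alpha,q)>0$ for $\alpha\in R_+$, and the level sets of $H$ in $M$ are
compact. After a rescaling we take $\omega=1$. We fix real homogeneous
generators $\phi_1,\ldots,\phi_n$, of degrees $d_1,\ldots,d_n$, of the algebra
of $W$-invariant polynomials on $V$. The Poisson bracket is normalized by
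$\{p_a,q_b\}=\delta_{ab}$, and $\ad_F f=\{F,f\}$.

Perelomov [1] treated the systems (\ref{H}) of the classical series. From a
Lax matrix he obtained quantities $B_k$, $B_k^*$ that depend on time through
a single harmonic, together with integrals polynomial in the momenta. A Lax
pair is now known for every $W$ [2]. However, the proof of Liouville
integrability for all root systems in [3] excludes the harmonic term, and
Berest and Chalykh [4] record the corresponding quantum problem as unsettled
for the exceptional groups.\footnote{It is asserted in [5] that the traces of
all powers of the product of the two Lax matrices $L\pm i\omega Q$ are in
involution for every $W$. This fails for the root type matrices of
$E_6,E_7,E_8$ in dimension $n=6,7,8$. The leading parts of the traces are
$\sum_{\alpha\in R}((\alpha,p)^2+(\alpha,q)^2)^k$. They determine the
quadratic form $(\,\cdot\,,p)^2+(\,\cdot\,,q)^2$ up to finitely many choices,
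so $2n-1$ of them are independent.} Two weak forms of integrability are easy
to obtain. Suitable ratios of powers of the $B_k$ are integrals in involution,
but they have poles in $M$. Smooth integrals in involution are supplied,
without formulas, by the general linearization theorem of Karshon and
Ziltener [6].

Our purpose is to extend the theorem of [1] to all $W$ with explicit
integrals, and to find out exactly when such integrals can be real.

\medskip\noindent
{\bf Theorem 1.} {\em For all $W$ and $g_\alpha$, formulas (\ref{B}) and
(\ref{C}) below define complex-valued rational functions $B_k^*$, $C_k$ of
$(q,p)$, $k=1,\ldots,n$, which have no poles in $M$ and satisfy
\be\label{can}
\{B_k^*,B_l^*\}=\{C_k,C_l\}=0,\qquad \{C_k,B_l^*\}=i\delta_{kl},
\ee
\be\label{lin}
H=\sum_{k=1}^n d_k\,B_k^*C_k+\sum_{\alpha\in R_+}g_\alpha .
\ee
Thus $I_k=B_k^*C_k$ are $n$ independent integrals in involution, regular on
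all of $M$. Each $\phi_l(q)$ is a polynomial in the $B_k^*$ and $C_k$, and
hence a finite Fourier series in the times of the (complex) flows of
$I_1,\ldots,I_n$.}

\medskip
This is a classical counterpart of the non-unitary transformation of the
quantum Calogero model into oscillators found by Gurappa and Panigrahi [7].
The main point is that the denominator of $C_k$ never vanishes in $M$.

For real integrals we use the following notion. The system (\ref{H}) is
{\em trigonometrically integrable} if there are real rational functions
$F_1=H,F_2,\ldots,F_n$ in involution and a nonempty open subset of $M$, filled
by their Liouville tori, such that every $\phi_l(q)$ has a finite Fourier
series in the angle variables on each of these tori. By a Liouville torus we
mean a compact component of a common level set along which the $F_k$ are
regular and have independent differentials. Nothing is assumed about the
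degrees of the $F_k$ or about their poles elsewhere.

\medskip\noindent
{\bf Theorem 2.} {\em Let $R$ be irreducible. The system (\ref{H}) is
trigonometrically integrable if and only if $R$ is of type $B_r$, $D_r$ or
$I_2(m)$, or of type $A_r$ with $r<n$. In these cases the integrals can be
taken polynomial in the momenta. If $R$, irreducible or not, has a component
of type $E_6$, $E_7$, $E_8$, $F_4$, $H_3$ or $H_4$, then the system is not
trigonometrically integrable, whatever $n$ and $g_\alpha$ may be.}

\medskip\noindent
The list includes $A_1=B_1$, $A_2=I_2(3)$, $G_2=I_2(6)$ and $A_3=D_3$. The
potentials of types $C_r$ and $BC_r$ are those of type $B_r$. For $A_r$ with
$r\ge4$ the theorem says that the centre of mass cannot be removed.

\bigskip
We begin with the matrices. Let $E$ be the regular representation of $W$, with
orthonormal basis $e_w$. Put $\tau=|W|^{-1}\tr$ and
$\psi=|W|^{-1/2}\sum_w e_w$. For $\xi\in V$ define Hermitian matrices by
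\[
Q_\xi e_w=(\xi,wq)\,e_w,\qquad P_\xi e_w=(\xi,wp)\,e_w,
\]
\[
L_\xi=P_\xi+i\sum_{\alpha\in R_+}g_\alpha(\alpha,\xi)\,Q_\alpha^{-1}s_\alpha ,
\]
where $s_\alpha$ is the reflection in $\alpha$. The $L_\xi$ represent the
classical Dunkl operators, so they commute with one another [8], [9]. A direct
calculation gives
\[
[L_\xi,Q_\eta]=-iS_{\xi\eta},\qquad
S_{\xi\eta}=\sum_{\alpha\in R_+}g_\alpha(\alpha,\xi)(\alpha,\eta)\,s_\alpha .
\]
Following [1], we form $A_\xi=(Q_\xi+iL_\xi)/\sqrt2$ and its adjoint
$A_\xi^+$. Then
\be\label{rel}
[A_\xi,A_\eta]=0,\qquad [A_\xi,A_\eta^+]=S_{\xi\eta},\qquad
wA_\xi w^{-1}=A_{w\xi}.
\ee
The index $a$ will run over an orthonormal basis of $V$. For a polynomial $f$
on $V$, the matrix $f(A)$ is obtained by substituting $A_a$ for the coordinate
$x_a$. We put
\be\label{B}
B_k=\tau\big(\phi_k(A)\big),\qquad B_k^*=\tau\big(\phi_k(A^+)\big).
\ee

The absence of poles comes from the following fact: {\em at every point of $M$
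the space $E'$ of all vectors $f(A^+)\psi$ is the whole of
$E$.}\footnote{The trace argument is the one by which a moment map equation
implies stability, as in King [10].} Let $\Pi$ be the orthogonal projector
onto $E'$. This space is stable under $W$ and under the $A_a^+$. Hence, in the
Hilbert--Schmidt norm,
\[
2\sum_{\alpha\in R_+}g_\alpha\tr(\Pi s_\alpha)=\sum_a\tr\big(\Pi[A_a,A_a^+]\big)
=-\sum_a\|(1-\Pi)A_a\Pi\|^2 .
\]
A polynomial that is odd under $s_\alpha$ is $(\alpha,x)$ times an even one.
So the odd part of $E'$ is the image of the even part under $A_\alpha^+$, and
$\tr(\Pi s_\alpha)\ge0$. Both sides therefore vanish. It follows that $E'$ is
stable under the $A_a$, and so under the $Q_a$. The $Q_a$ are diagonal with
simple joint spectrum, and no component of $\psi$ is zero. Thus $E'=E$.

The invariant vectors of $E$ are multiples of $\psi$. So $\psi$ is an
eigenvector of $\phi_k(A^+)$, and $E'=E$ shows that $\phi_k(A^+)$ is the
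scalar $B_k^*$. We now use two classical theorems. By Chevalley [11],
$\CC[V]=\CC[\phi_1,\ldots,\phi_n]\otimes\mathcal H$, where $\mathcal H$ is a
graded $W$-stable subspace of dimension $|W|$. By Solomon [12], the
$W$-invariant polynomial 1-forms are a free module over the invariants with
basis $d\phi_1,\ldots,d\phi_n$. The first theorem shows that
\[
T:\mathcal H\to E,\qquad Tf=f(A^+)\psi ,
\]
is onto, and hence is an isomorphism of $W$-modules. The second then shows
that the $n$ maps $\xi\mapsto(\partial_\xi\phi_k)(A^+)\psi$ span the space of
$W$-equivariant linear maps $V\to E$. That space has complex dimension $n$, so
they form a basis. In particular, there are unique numbers $C_k$ with
\be\label{Apsi}
A_\xi\psi=\sum_k C_k\,(\partial_\xi\phi_k)(A^+)\psi .
\ee
Taking scalar products with the basis and using Euler's identity, we get
\be\label{C}
\begin{aligned}
C_k&=\sum_l (G^{-1})_{kl}\,d_lB_l,\\
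G_{kl}&=\sum_a\big\langle\psi,\,
(\partial_a\phi_k)(A)\,(\partial_a\phi_l)(A^+)\,\psi\big\rangle .
\end{aligned}
\ee
The matrix $G$ is the Gram matrix of a basis, so it is positive definite
everywhere in $M$. Hence the rational functions $C_k$ have no poles in $M$.

We next compute the Hamiltonian. The matrices $\sum A_a^2$, $\sum(A_a^+)^2$ and
$\sum Q_a^2$ are scalar, and therefore so is $\sum L_a^2$. Taking the trace
gives $\frac12\sum(L_a^2+Q_a^2)=H$, that is,
\[
\sum_aA_a^+A_a=H-\sum_{\alpha\in R_+}g_\alpha s_\alpha .
\]
Applying this to $\psi$ and using (\ref{Apsi}) proves (\ref{lin}).

To prove the involution, put $X_a=T^{-1}A_aT$ and $Y_a=T^{-1}A_a^+T$. Identify
$\mathcal H$ with the quotient of $\CC[V]$ by the relations $\phi_k=B_k^*$.
Then $Y_a$ is multiplication by $x_a$. By (\ref{rel}) and induction on the
degree of $f$,
\[
[A_a,f(A^+)]=\sum_{\alpha\in R_+}g_\alpha\alpha_a
\Big(\frac{f-s_\alpha f}{(\alpha,x)}\Big)(A^+)\,s_\alpha .
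\]
Together with (\ref{Apsi}) this gives
\be\label{X}
X_a=\nabla_a+\sum_kC_k\,(\partial_a\phi_k)(Y),
\ee
where $\nabla_a$ sends $f\in\mathcal H$ to the class of
$\sum g_\alpha\alpha_a(f-s_\alpha f)/(\alpha,x)$.

Choose a homogeneous basis $h_\mu$ of $\mathcal H$ and give $B_k^*$ the weight
$d_k$. The $(\mu,\nu)$ entries of $Y_a$ and $\nabla_a$ are polynomials in the
$B_k^*$, of weights $\deg h_\nu-\deg h_\mu+1$ and $\deg h_\nu-\deg h_\mu-1$
respectively. So $\tau(\nabla_a\,dY_a)$ is a polynomial 1-form of weight zero,
and it vanishes. Since $\sum_a\tau((\partial_a\phi_k)(Y)\,dY_a)=dB_k^*$, we
obtain, with $\vartheta=T^{-1}dT$ and $S=\sum_aS_{aa}$,
\[
\sum_a\tau(A_a\,dA_a^+)=\sum_a\tau(X_a\,dY_a)-\tau(\vartheta S)
=\sum_kC_k\,dB_k^*-\tau(\vartheta S).
\]
The matrix $S$ is constant, and it commutes with $\vartheta$ because $T$ is
equivariant. Hence $d\tau(\vartheta S)=-\tau(\vartheta\wedge\vartheta\,S)=0$.
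The $Q_a$ are diagonal and the diagonal part of $L_a$ is $P_a$, so
\[
\sum_kdC_k\wedge dB_k^*=\sum_a\tau(dA_a\wedge dA_a^+)
=i\sum_a\tau(dL_a\wedge dQ_a)=i\sum_adp_a\wedge dq_a .
\]
This proves (\ref{can}). It also shows that the $dB_k^*$, $dC_k$ are
independent everywhere, so the $I_k$ are independent wherever all
$B_k^*\ne0$. The flow of $I_k$ multiplies $B_k^*$ by $e^{it}$ and $C_k$ by
$e^{-it}$, and fixes the other variables. Finally,
$\phi_l(q)=\tau\big(\phi_l((X+Y)/\sqrt2)\big)$ is a polynomial in the $B_k^*$,
$C_k$ by (\ref{X}). Theorem 1 is proved.

\bigskip
We pass to real integrals. Two elementary remarks on Fourier series will be
needed.

\smallskip
(a) If an analytic function has a finite Fourier series on each torus of a
connected analytic action-angle chart, then only finitely many of its Fourier
coefficients are not identically zero. Indeed, countably many nonzero analytic
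functions of the actions are simultaneously nonzero at some point.

\smallskip
(b) Let $f$ be analytic on a Liouville torus. Suppose that along every
trajectory of each of the $n$ flows it satisfies a linear equation of order at
most $N$ with constant coefficients, which may depend on the trajectory. Then
$f$ has at most $N^n$ harmonics. To see this, group the harmonics by their
frequency under one flow. If $N+1$ groups were nonzero, they would all be
nonzero at some point, and the trajectory through it would carry $N+1$
frequencies. It remains to note that a harmonic is determined by its $n$
frequencies.

\smallskip
The existence part of Theorem 2 rests on known constructions, and we only have
to check the Fourier series. Each additional direction orthogonal to the roots
contributes an integral $p_a^2+q_a^2$. So it is enough to treat $A_{n-1}$,
$B_n$, $D_n$ in $\RR^n$, and $I_2(m)$ in the plane. Let $\mathsf U$ be the
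$n\times n$ matrix with zeros on the diagonal and ones elsewhere.

The system $A_{n-1}$ is the Hamiltonian reduction of the oscillator on
Hermitian matrices $\mathsf Q,\mathsf P$ at the value
$[\mathsf Q,\mathsf P]=ig\mathsf U$ of the moment map [13]. A slice is
$\mathsf Q=\operatorname{diag}(q)$, $\mathsf P_{jj}=p_j$,
$\mathsf P_{jk}=ig/(q_j-q_k)$. Put $Z=(\mathsf Q+i\mathsf P)/\sqrt2$. The real
functions $\tr(Z^+Z)^k$, $1\le k\le n$, are in involution, and their joint
flow is
\be\label{flow}
Z\mapsto Z\exp\Big(-i\sum_k k\,t_k\,(Z^+Z)^{k-1}\Big).
\ee
So the functions $\sum_jq_j^l=\tr\mathsf Q^l$ are finite sums of harmonics.
The integrals are independent, because their parts of highest degree are
proportional to $\sum_j(p_j^2+q_j^2)^k$.

For $B_n$ and $D_n$ take arbitrary complex matrices $\mathsf Q,\mathsf P$ and
reduce by $U(n)\times U(n)$, as in [14], at
\[
\mathsf Q\mathsf P^+-\mathsf P\mathsf Q^+=2ig_1,\qquad
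\mathsf Q^+\mathsf P-\mathsf P^+\mathsf Q=2i(g\mathsf U-g_1).
\]
A slice is $\mathsf Q=\operatorname{diag}(q)$, $\mathsf P_{jj}=p_j-ig_1/q_j$,
$\mathsf P_{jk}=2igq_j/(q_j^2-q_k^2)$. On it the oscillator Hamiltonian
becomes (\ref{H}) of type $B_n$, or of type $D_n$ if $g_1=0$. Put
$Z=(\mathsf Q+i\mathsf P)/2$ and $Z'=(\mathsf Q-i\mathsf P)/2$. The functions
$\tr(Z^+Z)^k$ are again independent and in involution, and $H-2\tr Z^+Z$ is
constant. Their flows fix $Z'$ and move $Z$ by (\ref{flow}). Since
$\mathsf Q=Z+Z'$, the functions $\sum_jq_j^{2l}=\tr(\mathsf Q^+\mathsf Q)^l$
are finite sums of harmonics. For $D_n$ we also need $\prod q_j$. When $g_1=0$
the matrix $u=Z^{-1}Z'$ is unitary, so
\[
\frac{(\det\mathsf Q)^2}{\det Z\,\det Z'}=\det(2+u+u^{-1})\ge0 .
\]
Near a generic point, therefore, $\prod q_j=\pm|\det\mathsf Q|$ is
$\det\mathsf Q$ times a single harmonic. By analyticity this persists for all
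times.

For $I_2(m)$, the functions $(q,q)$, $(q,p)$, $H$ span a Lie algebra
$\mathfrak{sl}_2$, and we take its Casimir function as $F_2$. The function
$\phi_l(q)$ is an eigenvector of the first two generators, and by Theorem 1 it
is a finite sum of eigenvectors of the third. So it generates a
finite-dimensional $\mathfrak{sl}_2$-module. Along a trajectory of $F_1$ or
$F_2$ the vector field is a constant combination of those of
$\mathfrak{sl}_2$. Hence remark (b) applies.

\bigskip
We now show that there are no other cases. Assume that (\ref{H}) is
trigonometrically integrable. Steps I--III produce a $W$-invariant system of
the same kind for the free oscillator. Steps IV--VI show that its action
variables generate a Galois extension whose group is a reflection
group.\footnote{This is analogous to Knop's construction of a Weyl group from
the moment map of a reductive group action [15]. No group action is given
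here, and the proof is direct.} Step VII extracts the restriction on $W$.

Put $\delta=\prod_{\alpha\in R_+}(\alpha,q)$ and
$\mathcal P=\RR[q,p,\delta^{-1}]$. For a nonzero rational function $f$, let
$\deg f$ be the total degree in $(q,p)$ of the numerator minus that of the
denominator, and let $f^0$ be the ratio of their highest homogeneous parts.
Then $\deg\{f,h\}\le\deg f+\deg h-2$, and the part of this degree is
$\{f^0,h^0\}$. Note that $H^0=\frac12((p,p)+(q,q))$. The scalar product is
extended bilinearly to $V_\CC$.

\medskip\noindent
{\bf I.} {\em Every real rational integral $F$ is $W$-invariant. There is a
nonzero integral $D\in\mathcal P$ such that $DF\in\mathcal P$ and such that,
in the complex domain $\delta\ne0$, $D$ vanishes only where $F$ is not
holomorphic.}

\smallskip
Fix a root $\alpha$. Let $x=(\alpha,q)/\sqrt2$, $y=(\alpha,p)/\sqrt2$, and let
$q'',p''$ be the components along the mirror. Put
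\[
u=x^2,\qquad z=xy,\qquad h=y^2+g_\alpha^2/x^2 .
\]
The $s_\alpha$-invariant rational functions are the rational functions on the
smooth variety $uh=z^2+g_\alpha^2$ in the variables $u,z,h,q'',p''$. We have
$H=\frac12(h+(p'',p''))+U(u,q'')$, where $U$ is regular at generic points of
$u=0$, and
\[
\dot u=2z,\qquad \dot z=h-2uU_u,\qquad \dot h=-4zU_u .
\]
So the vector field is regular at generic points of the two divisors
$\Sigma_\pm=\{u=0,\ z=\pm ig_\alpha\}$ and is transversal to them.
Consequently a nonzero $s_\alpha$-invariant rational integral has order $0$
along $\Sigma_\pm$. Now $F-s_\alpha F=xf$ with $f$ invariant under $s_\alpha$.
If $f\ne0$, the integral $uf^2$ would have odd order. Hence $s_\alpha F=F$.

Let $D_0$ be the denominator of $F$ in lowest terms, with all factors
$(\alpha,q)$ removed. Then $D_0^2$ is $W$-invariant. Being real, it has the
same order $k_\alpha$ along $\Sigma_+$ and $\Sigma_-$. The $W$-invariant
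function $D=D_0^2\prod_{\alpha\in R_+}(\alpha,q)^{-2k_\alpha}$ has order $0$
along all these divisors. It remains to show that $D$ is an integral.

Since $\{H,F\}=0$, the polynomial $D_0$ divides $\{H,D_0\}$ in $\mathcal P$.
So $\mu=\{H,D\}/D$ lies in $\mathcal P$. It is $W$-invariant, has degree at
most $1$ in $p$, and has no pole on $\Sigma_\pm$. Write
$\mu=c_0+c_1z+(c_2,p'')$ with coefficients rational in $u,q''$. Regularity at
$u=0$ for both values $z=\pm ig_\alpha$ and for generic $p''$ forces each
coefficient to be regular at $u=0$. Thus $\mu$ is a polynomial in $(q,p)$. As
$\deg\mu\le0$, it is a real constant. Since $D$ is bounded on each trajectory,
$\mu=0$.

\medskip\noindent
{\bf II.} {\em The integrals $F_k$ may be taken in $\mathcal P$.}

\smallskip
It is enough to prove that, for each $F=F_k$, the function $D$ of step I is
constant on the Liouville tori. We can then choose $n$ independent functions,
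beginning with $H$, among $H$ and all the $D$ and $DF$.

Take analytic action-angle variables $(J,\theta)$. By remark (a), the
functions $\phi_l(q)$ and $F_k$ extend holomorphically to the symplectic
manifold
\[
\mathcal N=\{\text{a small complex ball of values of }J\}
\times(\CC/2\pi\ZZ)^n .
\]
Let $\mathcal N'$ be the connected open subset where $\delta^2\ne0$. On it $q$
is a multivalued holomorphic function with monodromy in $W$, and we put
$p=\{H,q\}$. By analytic continuation the map $(q,p)$ is symplectic, hence
locally biholomorphic, and the $F_k$ are given by their rational expressions
in $(q,p)$. So $F$ is holomorphic at every image point, and $D$ has no zeros
or poles on $\mathcal N'$.

As a $W$-invariant element of $\mathcal P$, the function $D$ is a polynomial
in $\phi_l(q)$, $\{H,\phi_l(q)\}$ and $\delta^{-2}$. It is therefore
meromorphic on $\mathcal N$ and rational in the $e^{i\theta_j}$. Suppose that
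its divisor has a component $\Sigma$. Then $\delta^2=0$ on $\Sigma$, and the
flow of $H$ is tangent to $\Sigma$ because $D$ is an integral.

Choose a smooth point of $\Sigma$ at which the stabilizer $W'$ of $q$ has the
least order. The group $W'$ is generated by the reflections fixing $q$. Split
$q=q'+q''$ and $p=p'+p''$, where the first components lie in the span
$V'\ne0$ of the roots of $W'$ and the second are orthogonal to it. Near the
chosen point, $W'$-invariant holomorphic functions of $q$ are holomorphic on
$\mathcal N$, and $q'=0$ on $\Sigma$ by minimality. Write
\[
H=H'+\tfrac12(p'',p'')+U(q),\qquad
H'=\tfrac12(p',p')+\sum_{\alpha\in R_+\cap V'}\frac{g_\alpha^2}{(\alpha,q)^2},
\]
where $U$ is holomorphic and $W'$-invariant. Since $p''=\{H,q''\}$ is
holomorphic, so is $H'$. Put $u=(q',q')$ and $z=(q',p')$. Then
\[
\{H,u\}=2z,\qquad \{H,z\}=2H'-(q',\operatorname{grad}U).
\]
By tangency, $u$, $z$ and $H'$ all vanish on $\Sigma$. Orders along $\Sigma$
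satisfy $\ord\{f,h\}\ge\ord f+\ord h-1$. The relations $\{z,u\}=2u$ and
$\{H',u\}=2z$ therefore give first $\ord z=1$ and then $\ord u=1$. So $z/u$ is
holomorphic at generic points of $\Sigma$, and its flow is transversal to
$\Sigma$, since $\{z/u,u\}=2$. The function $2uH'-z^2$ vanishes on $\Sigma$
and is in involution with $z/u$. Hence it vanishes identically. This is
absurd, because it is a nonzero rational function of $(q,p)$.

So $D$ has no zeros or poles on $\mathcal N$. For fixed real $J$ it is then a
monomial in the $e^{i\theta_j}$. Since it is real for real $\theta$, it is
constant.

\medskip\noindent
{\bf III.} {\em There are independent real homogeneous $W$-invariant
polynomials $K_1=H^0,K_2,\ldots,K_n$ on $V\times V$, in involution, such that
the coordinates $q_a,p_a$ have finite Fourier series on their Liouville tori.}

\smallskip
Ziglin's lemma [16] states that, for $n$ algebraically independent rational
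functions, the leading parts of the polynomials in them have transcendence
degree $n$. So we can choose polynomials $\Phi_1=H,\Phi_2,\ldots,\Phi_n$ in
the $F_k$ such that the $K_j=\Phi_j^0$ are independent. The $K_j$ are
$W$-invariant elements of $\mathcal P$ in involution. They have no poles,
because the flow of $H^0$ is generically transversal to the mirrors. The
components of their regular level sets are tori, since $H^0$ is proper.

Let $f=\phi_l(q)$ have at most $N$ harmonics on the original tori. Then
\[
\det\big(\ad_{\Phi_j}^{\,\mu+\nu}f\big)_{0\le\mu,\nu\le N}=0
\]
identically. Taking the part of highest possible degree gives the same
identity for $K_j$. Along a trajectory of $K_j$ it says that the Wronskian of
the analytic functions $f,\dot f,\ldots,f^{(N)}$ vanishes, so these functions
are linearly dependent. By remark (b), $\phi_l(q)$ has a finite Fourier series
on each Liouville torus of the $K_j$. So does $\phi_l(p)$, which is obtained
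from it by a quarter period of the flow of $H^0$.

On $V_\CC$ we have $\|q\|\le{\rm const}\cdot\max_l|\phi_l(q)|^{1/d_l}$, and
likewise for $p$. Thus solutions starting on the torus cannot escape to
infinity in finite complex time. The functions $q_a,p_a$ therefore extend to
entire periodic functions of the angles, of exponential type. Such functions
are trigonometric polynomials.

\medskip
From now on we fix a connected action-angle chart $(J,\theta)$ for the $K_j$,
with $J_j=\frac1{2\pi}\oint p\,dq$. We work in the field of fractions of the
complex-valued analytic functions on this chart. It contains
$\mathcal K=\CC(q,p)$. By remark (a), each polynomial $f$ is a finite sum of
terms $f_m=c_m(J)e^{i(m,\theta)}$, $m\in\ZZ^n$. We introduce the following
notation:
\begin{itemize}
\item $\mathcal L$ is the field generated by all the $f_m$;
\item $\mathcal F\subset\mathcal L$ is the subfield of functions independent
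of $\theta$;
\item $\fa$ is the real span of $J_1,\ldots,J_n$, and
$\partial_j=\partial/\partial J_j$.
\end{itemize}
The actions lie in $\mathcal F$, because
\be\label{J}
J_j=\sum_m i\,m_j\sum_a(p_a)_{-m}(q_a)_m .
\ee

\medskip\noindent
{\bf IV.} {\em The extension $\mathcal L/\mathcal K^W$ is finite and Galois.
Its group $\widetilde W$ preserves $\mathcal F$ and $\fa$. The subgroup
$\Gamma={\rm Gal}(\mathcal L/\mathcal K)$ acts faithfully on $\fa$.}

\smallskip
We have $\ad_{K_j}f_m=\lambda_j(m)f_m$, where
$\lambda_j(m)=i\sum_lm_l\partial_lK_j$. The map $m\mapsto\lambda(m)$ is
additive and injective. The $m$ that occur in the coordinates generate $\ZZ^n$,
because the tori are embedded.

Given $f$, take a linear combination $K$ of the $K_j$ for which the nonzero
$f_m$ have distinct eigenvalues $\lambda_m$. The polynomial
$\prod_m(t-\lambda_m)$ gives the minimal linear recurrence for the sequence
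$\ad_K^{\,\nu}f=\sum_m\lambda_m^\nu f_m$ of elements of $\mathcal K$. So its
coefficients lie in $\mathcal K$. Hence the $\lambda_m$, and by Vandermonde's
formula the $f_m$, are algebraic over $\mathcal K$. The Fourier terms of the
coordinates generate $\mathcal L$, so the extension is finite.

Let $\gamma$ be an embedding of $\mathcal L$ into its algebraic closure which
restricts to $w\in W$ on $\mathcal K$. Derivations extend uniquely to
algebraic extensions, so $\gamma$ commutes with the $\ad_{K_j}$. These
operators are linear over their common kernel, and the $\lambda_j(m)$ lie in
this kernel. By the uniqueness of a decomposition into joint eigenvectors,
\be\label{gamma}
\gamma(f_m)=(wf)_{m'},\qquad\text{where }\lambda(m')=\gamma\lambda(m).
\ee
So $\gamma$ preserves $\mathcal L$ and $\mathcal F$, and $m\mapsto m'$ is an
automorphism of $\ZZ^n$. By (\ref{J}) and the orthogonality of $w$, the vector
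$J$ is transformed by the inverse matrix. If $w=1$ and this matrix is the
identity, then $\gamma=1$ by (\ref{gamma}). This proves IV.

\medskip
Elements of $\mathcal L$ with dependent differentials are algebraically
dependent. So $\mathcal F$ is algebraic over $\CC(J)$, and the $\partial_j$
are derivations of $\mathcal F$. We study them near divisors of two kinds.

For the first kind, $\mathcal K_0=\mathcal K$, and the divisor is any
irreducible hypersurface in $V_\CC\times V_\CC$. For the second kind,
$\mathcal K_0$ is the subfield of $\mathcal K$ fixed by a reflection
$s_\alpha$. In the notation of step I it is generated by the canonical
coordinates $x^2/2$, $y/x$, $q''$, $p''$, and we take the divisor $x^2/2=0$ in
these coordinates. In both cases the local ring of the divisor is closed under
the Poisson bracket and contains the $W$-invariant polynomials. Let $v$ be an
extension to $\mathcal L$ of the order along the divisor, and put
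\[
\mathcal F_0=\mathcal F\cap\mathcal K_0,\qquad
\mathcal O=\{F\in\mathcal F:\ v(F)\ge0\}.
\]

\medskip\noindent
{\bf V.} {\em Suppose that ${\rm Gal}(\mathcal F/\mathcal F_0)$ acts
faithfully on $\fa$. Then $\partial_j\mathcal O\subset\mathcal O$ for all $j$.
If moreover $\fa\subset\mathcal O$, then every element of the inertia group of
$v$ in $\mathcal F/\mathcal F_0$ acts on $\fa$ as the identity or as a
reflection.}

\smallskip
First let $F\in\mathcal O\cap\mathcal F_0$, and let $f$ be a $W$-invariant
polynomial. Then $v(\ad_F^{\,\nu}f)\ge0$ for all $\nu$. Group the harmonics of
$f$ by the eigenvalue $\lambda=i\sum m_j\partial_jF$, so that
$\ad_F^{\,\nu}f=\sum_\lambda\lambda^\nu f^\lambda$ with $f^\lambda\ne0$. By
Vandermonde's formula, $\lambda^\nu f^\lambda$ is a finite combination of the
$\ad_F^{\,\nu+l}f$ with coefficients independent of $\nu$. So its valuation is
bounded below as $\nu\to\infty$, and $v(\lambda)\ge0$. The harmonics of the
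$W$-invariant polynomials span $\mathbb Q^n$, since these polynomials separate
the orbits of the finite group $W$. Hence $\partial_jF\in\mathcal O$.

If $v$ is trivial on $\mathcal F$, there is nothing more to prove. Otherwise
normalize it so that $v(\mathcal F^\times)=\ZZ$. The inertia group is cyclic,
say of order $e$ with generator $\gamma$. There is a uniformizer $t$ with
$\gamma t=\zeta t$, where $\zeta$ is a primitive $e$-th root of unity, and
$\mathcal O=\mathcal O^\gamma[t]$. The ring $\mathcal O^\gamma$ is unramified
over $\mathcal O\cap\mathcal F_0$. The derivation
$\mathcal O^\gamma\to\mathcal F/\mathcal O$ induced by $\partial_j$ vanishes
on the latter ring, and so it is zero. Thus
$\partial_j\mathcal O^\gamma\subset\mathcal O$.

For the rest of this step replace the $J_j$ by complex linear combinations
that are eigenvectors of $\gamma$, and the $\partial_j$ by the dual
derivations. Since $\gamma$ acts trivially on the residue field,
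\be\label{eig}
\gamma J_j=\zeta^{v(J_j)}J_j .
\ee
Put $\nu_j=v(\partial_jt)$. From $\partial_j(t^e)\in\mathcal O$ we get
$\nu_j\ge1-e$. Also $v(\partial_jF)\ge\min(\nu_j,0)$ for all $F\in\mathcal O$.

Suppose that some $\nu_j$, say $\nu_1$, is at most $0$. Writing $F$ as a power
of $t$ times a unit, we find
\be\label{val}
v(\partial_1F)=v(F)+\nu_1-1\qquad\text{whenever }F\ne0,\ v(F)\ne0 .
\ee
For $j\ne1$ we have $\partial_1J_j=0$, so $v(J_j)=0$, and $\gamma J_j=J_j$ by
(\ref{eig}). Thus $\gamma$ is a real transformation of finite order with at
most one eigenvalue different from $1$. It is the identity or a reflection,
and $e\le2$ by faithfulness. If $\nu_1<0$, then $e=2$, $\nu_1=-1$, and
$v(J_1)$ is odd by (\ref{eig}). But (\ref{val}) then gives $0=v(J_1)-2$, a
contradiction. So all $\nu_j\ge0$, which proves the first assertion.

For the second assertion it remains to exclude the case where all
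$\nu_j\ge1$. In that case $t\mathcal O\cap\CC[J]$ would be a proper ideal
stable under all the $\partial_j$, hence zero. Then $v$ would be trivial on
$\CC(J)$, and so on $\mathcal F$. This proves V.

\medskip\noindent
{\bf VI.} {\em We have $\mathcal F=\CC(J)$. The actions are integral over
$\CC[q,p]$, and $H^0\in\fa$. The group $\Gamma$ is generated by reflections of
$\fa$. Each reflection of $W$ has a lift to $\widetilde W$ that acts on $\fa$
as the identity or as a reflection. The kernel of the action of
$\widetilde W$ on $\fa$ is abelian.}

\smallskip
Let $\mathcal A$ be the ring of elements of $\mathcal F$ integral over
$\CC[q,p]$. It is the intersection of the rings $\mathcal O$ of the first
kind, so by IV and V it is stable under the $\partial_j$. Dilations of $(q,p)$
map tori to tori, and the actions are homogeneous of degree $2$. So
$\partial_j$ lowers the degree of homogeneity by $2$. An element of
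$\mathcal A$ of negative degree is zero, because its norm is a polynomial of
negative degree. It follows that {\em every homogeneous polynomial in $(q,p)$
lying in $\mathcal F$ is a polynomial in $J$}. In particular $H^0\in\fa$.

The ring $\mathcal F\cap\CC[q,p]$ is graded, being the common kernel of the
$\ad_{K_j}$. Its field of fractions is $\mathcal F\cap\mathcal K$. Indeed, an
element of this field is algebraic over $\CC(K_1,\ldots,K_n)$; after
multiplication by a polynomial in the $K_j$ it becomes integral, and hence
polynomial. Therefore $\mathcal F\cap\mathcal K\subset\CC(J)$. Since $\Gamma$
is faithful on $\fa$, the actions generate $\mathcal F$ over
$\mathcal F\cap\mathcal K$. Thus $\mathcal F=\CC(J)$.

The $K_j$ are independent homogeneous polynomials in $J$. Those of their
higher derivatives that are linear span $\fa$, for otherwise one constant
vector field would annihilate all the $K_j$. So $\fa\subset\mathcal A$.

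Now both assertions of V apply to divisors of both kinds. By the purity of the
branch locus and the simple connectedness of $\CC^{2n}$, the group $\Gamma$ is
generated by the inertia groups in $\mathcal L/\mathcal K$ of the divisors of
the first kind. Inertia elements restrict to inertia elements on $\mathcal F$,
so $\Gamma$ is generated by reflections. For a divisor of the second kind, the
extension $\mathcal K=\mathcal K_0(x)$ is ramified. So the inertia group in
$\mathcal L/\mathcal K_0$ contains a lift of $s_\alpha$, and this lift has the
required property.

Finally, let $\gamma\in\widetilde W$ be trivial on $\fa$. Then it is trivial
on $\mathcal F=\CC(J)$, and by (\ref{gamma}) it multiplies each $f_m$ by an
element of $\mathcal F$. Any two such automorphisms commute. This proves VI.

\medskip\noindent
{\bf VII.} {\em There is a homomorphism $\pi$ from $W$ to a symmetric group,
with abelian kernel, which takes each reflection to a transposition or to the
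identity.}

\smallskip
Give $\fa$ a $\widetilde W$-invariant scalar product, and fix a chamber of
$\Gamma$. The group $\Gamma$ is normal in $\widetilde W$ and acts simply
transitively on its chambers. So the stabilizer of the chamber maps
isomorphically onto $\widetilde W/\Gamma=W$. This gives a representation
$\rho$ of $W$ on $\fa$ with abelian kernel.

For a reflection $s\in W$, take the lift provided by VI. If it acts on $\fa$
as an element of $\Gamma$, then $\rho(s)=1$. Otherwise its mirror is not a
mirror of $\Gamma$, so it passes through the interior of some chamber, which
the lift then preserves. Conjugating by $\Gamma$, we see that $\rho(s)$ is a
reflection.

The space $\fa$ is the orthogonal sum of $\fa^\Gamma$ and the span of the
inward unit normals to the walls of the chamber. These normals are linearly
independent, and $\rho(W)$ permutes them. By VI, the elements of $\fa^\Gamma$
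are real quadratic forms in $(q,p)$, in involution with $H^0$ and with each
other. They are therefore given by commuting Hermitian operators in the
variable $q+ip\in V_\CC$, and $W$ permutes the joint eigenspaces of these
operators.

Let $\pi$ be the action of $W$ on the disjoint union of the set of normals and
the set of eigenspaces. Its kernel lies in that of $\rho$. A reflection $s$
exchanges at most one pair of normals, since $\rho(s)-1$ has rank at most $1$.
It exchanges at most one pair of eigenspaces, since $s-1$ has rank $1$. It
cannot do both, for then $\rho(s)$ would be nontrivial on both summands of
$\fa$. This proves VII.

\medskip
We can now finish the proof of Theorem 2. Let $W_1$ be an irreducible factor
of $W$ of type $E$, $F_4$, $H_3$, $H_4$, or $A_r$ with $r\ge4$. These groups
are primitive as complex linear groups [17]. By Clifford's theorem, an abelian
normal subgroup of $W_1$ therefore acts by $\pm1$ on the span of the roots.
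The rank is at least $3$, so $\pi$ and $\rho$ are injective on each subgroup
generated by two simple reflections of $W_1$.

The simple reflections thus go to distinct transpositions, and the orders of
their pairwise products are preserved. A product of two distinct
transpositions has order $2$ or $3$. This excludes $F_4$, $H_3$ and $H_4$. A
transposition cannot overlap three pairwise disjoint ones. This excludes a
branch point in the Coxeter diagram, and so $E_6$, $E_7$ and $E_8$. In type
$A_r$ the images of the simple reflections under $\rho$ are reflections whose
normals, suitably scaled and signed, have the Cartan matrix of $A_r$ as Gram
matrix. These $r$ normals are independent and orthogonal to the invariant
vector $H^0\in\fa$. Hence $n\ge r+1$. Theorem 2 is proved.

\bigskip
We end with what is not settled here. The condition on Fourier series cannot
simply be deleted from Theorem 2: for $n=3$ the Hamiltonian, the Casimir
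function of $\mathfrak{sl}_2$ and any further integral of the angular motion
are in involution. If $W$ fixes a coordinate $q_0$, then complex integrals
polynomial in the momenta exist for every $W$, namely $H$ and
$(q_0-ip_0)^{d_k}B_k$, where the $B_k$ are formed from the other $n-1$
coordinates. We have not decided whether the systems $E_6$, $E_7$, $E_8$ in
dimensions $6$, $7$, $8$ have complete involutive sets of integrals polynomial
in the momenta. Theorem 1 gives rational ones without poles, and Theorem 2
shows that real polynomial ones would necessarily lead to infinite Fourier
series. The quantum problem of [4] is not treated.

\bigskip\bigskip
\centerline{\bf References}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item A. M. Perelomov, Completely integrable classical systems connected with
semi-simple Lie algebras. II, Preprint ITEP-27, Moscow, 1976; arXiv, November
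2001.
\item A. J. Bordner, E. Corrigan, R. Sasaki, Prog. Theor. Phys. {\bf 102}
(1999) 499.
\item S. P. Khastgir, R. Sasaki, Liouville integrability of classical
Calogero--Moser models, arXiv:hep-th/0005278.
\item Yu. Berest, O. Chalykh, Deformed Calogero--Moser operators and ideals of
rational Cherednik algebras, arXiv:2002.08691.
\item R. Caseiro, J.-P. Fran\c{c}oise, R. Sasaki, Algebraic linearization of
dynamics of Calogero type for any Coxeter group, arXiv:hep-th/0001074.
\item Y. Karshon, F. Ziltener, Hamiltonian group actions on exact symplectic
manifolds with proper momentum maps are standard, arXiv:1607.03627.
\item N. Gurappa, P. K. Panigrahi, Phys. Rev. B {\bf 59} (1999) R2490.
\item C. F. Dunkl, Trans. Amer. Math. Soc. {\bf 311} (1989) 167.
\item P. Etingof, V. Ginzburg, Invent. Math. {\bf 147} (2002) 243.
\item A. D. King, Quart. J. Math. Oxford {\bf 45} (1994) 515.
\item C. Chevalley, Amer. J. Math. {\bf 77} (1955) 778.
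\item L. Solomon, Nagoya Math. J. {\bf 22} (1963) 57.
\item D. Kazhdan, B. Kostant, S. Sternberg, Comm. Pure Appl. Math. {\bf 31}
(1978) 481.
\item L. Feh\'er, B. G. Pusztai, Lett. Math. Phys. {\bf 79} (2007) 263.
\item F. Knop, Invent. Math. {\bf 99} (1990) 1.
\item S. L. Ziglin, Funct. Anal. Appl. {\bf 16} (1982) 181.
\item G. C. Shephard, J. A. Todd, Canad. J. Math. {\bf 6} (1954) 274.
\end{enumerate}

\end{document}
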